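\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\La}{\Delta^{\alpha/2}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{On Hardy-Stein identities and monotone convergence\footnotetext{MSC 2020: Primary 60J45; Secondary 60G52, 42B30, 31B05.
Keywords: fractional Laplacian, Hardy spaces, Hardy-Stein identity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Bogdan-Dyda-Luks characterization of Hardy spaces of the fractional Laplacian, and of its conditional and classical versions, by using Dynkin's formula and monotone convergence.
\end{abstract}

\section{Introduction}\label{sec:intro}

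Let $D$ be any open subset of $\Rd$, $d\geq 1$, let $x_0\in D$ and $0<\alpha<2$. The fractional Laplacian is the operator
\begin{equation}\label{eq:L}
\La v(y)=\lim_{\eta\to0^+}\int_{|z-y|>\eta}[v(z)-v(y)]\,\nu(y,z)\,dz\,,
\end{equation}
where $\nu(y,z)=\A|z-y|^{-d-\alpha}$ and $\A=2^\alpha\Gamma((d+\alpha)/2)/(\pi^{d/2}|\Gamma(-\alpha/2)|)$. It generates the isotropic $\alpha$-stable L\'evy process $X$, whose expectation given $X_0=x$ we denote by $\E_x$. For open $U\subset\Rd$ we put $\tau_U=\inf\{t>0:X_t\notin U\}$. The Green function $G_U$ is the time integral of the transition density of $X$ killed at $\tau_U$. All we need to know about it is that
\begin{equation}\label{eq:G}
\int_UG_U(x_0,y)f(y)\,dy=\E_{x_0}\int_0^{\tau_U}f(X_t)\,dt\,,\qquad f\geq0\,.
\end{equation}
Here and below functions are Borel and $0\cdot\infty=0$. We allow $G_D\equiv\infty$. The notation $U\subset\subset D$ means that $U$ is open and $\overline U$ is a compact subset of $D$.

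A function $u:\Rd\to\R$ is $\alpha$-harmonic on $D$ if $u(x)=\E_xu(X_{\tau_U})$, with absolute convergence, whenever $x\in U\subset\subset D$. As in \cite{BDL}, we work with the standard equivalent form of this definition (see \cite{BB}):
\begin{equation}\label{eq:harm}
u\in C^2(D)\,,\qquad \int_\Rd\frac{|u(z)|\,dz}{(1+|z|)^{d+\alpha}}<\infty\,,\qquad \La u=0\ \text{ on } D\,.
\end{equation}

\begin{defi}
Let $1<p<\infty$. The Hardy space $\HH^p=\HH^p(D,\alpha)$ consists of the functions $u$ which are $\alpha$-harmonic on $D$ and for which the following quantity is finite:
\[
\|u\|_p^p=\sup_{U\subset\subset D}\E_{x_0}|u(X_{\tau_U})|^p\,.
\]
\end{defi}

For $a,b\in\R$ we let
\[
F(a,b)=|b|^p-|a|^p-p\,{\rm sgn}(a)|a|^{p-1}(b-a)\,.
\]
Our aim is a simple proof of the main result of Bogdan, Dyda and Luks \cite[Theorem~2]{BDL}, including their exact formula for the norm.

\begin{thm}\label{thm:main}
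Let $1<p<\infty$. If $u$ is $\alpha$-harmonic on $D$, then
\begin{equation}\label{eq:HS}
\|u\|_p^p=|u(x_0)|^p+\int_DG_D(x_0,y)\int_\Rd F(u(y),u(z))\,\nu(y,z)\,dz\,dy\,,
\end{equation}
as an equality in $[0,\infty]$. Furthermore, $\|u\|_p^p$ is comparable with
\begin{equation}\label{eq:comp}
|u(x_0)|^p+\int_DG_D(x_0,y)\int_\Rd\frac{[u(z)-u(y)]^2\,\big(|u(z)|\vee|u(y)|\big)^{p-2}}{|z-y|^{d+\alpha}}\,dz\,dy\,.
\end{equation}
Thus $\HH^p$ is exactly the class of functions $\alpha$-harmonic on $D$ with \eqref{eq:comp} finite.
\end{thm}

Comparable means that each quantity is at most a constant times the other, the constant depending only on $d$, $\alpha$ and $p$. The numerator in \eqref{eq:comp} is read as $0$ when $u(z)=u(y)$.

Formula \eqref{eq:HS} is a nonlocal form of the Hardy-Stein identity \cite{Stein}. We know of two earlier approaches to it. The first, from \cite{BDL}, applies Dynkin's formula to $|u|^p$. For $p<2$ this function need not be $C^2$, so $|t|^p$ is replaced by $(t^2+\varepsilon^2)^{p/2}$. The corresponding Taylor remainders $F_\varepsilon$ are shown to satisfy $F_\varepsilon\leq F/(p-1)$, and the limit is taken by combining Fatou's lemma with dominated convergence \cite[Lemma~6, Remark~7, Lemma~8]{BDL}. An upper bound for the distribution of $X_{\tau_U}$ is used to extend Dynkin's formula, and lower bounds for this distribution and for $F$ settle the case of divergent integrals. See \cite[Proposition~3.3]{BGPR} for an extension to unimodal L\'evy operators, and \cite{BBL,BK} for the use of $F_\varepsilon$ in parabolic identities.

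The second approach is due to Bogdan, Kutek and Pietruska-Pa{\l}uba \cite{BKP} and to Klimsiak and Rozkosz \cite{KR}, and it covers many more operators. There the lack of smoothness is absorbed by the It\^o-Meyer formula and the theory of semimartingale local times. One then has to localize a stochastic integral, remove the localization, and identify the continuous and the jump contributions of the martingale $u(X_{t\wedge\tau_U})$.

The proof below rests on one observation. With $|t|^p$ replaced by a convex function $\phi$ such that $\phi(0)=\phi'(0)=0$, \emph{each term of the identity on $U\subset\subset D$ is an integral of $\phi''$ against a positive measure}. Hence we may truncate $\phi''$, which makes $\phi$ twice continuously differentiable, and return by monotone convergence. Positivity also yields Dynkin's formula without a growth condition. In consequence, all $p>1$ are treated at once, and so are the finite and infinite cases. The proof of \eqref{eq:HS} uses no estimate of $F$, of its approximations or of the exit distribution, and no stochastic integration. Besides \eqref{eq:G} and \eqref{eq:harm}, we quote only Dynkin's formula for $C_c^2$ functions and the quasi-left-continuity of $X$.

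Section~\ref{sec:hp} contains the whole proof of Theorem~\ref{thm:main}. In Sections~\ref{sec:hhp} and~\ref{sec:clas} we change one line of computation and obtain the other two theorems of \cite{BDL}, on conditional Hardy spaces and on the Laplacian. Section~\ref{sec:F} deals with more general convex functions.

The results are known, and our contribution is the proof. We keep from \cite{BDL} the use of Dynkin's formula and the cancellation of the linear Taylor term by harmonicity. Representing a convex function by its second derivative is classical; it is also a step in the usual proof of the It\^o-Meyer formula \cite[Section~IV.7]{Protter}. Approximation of powers from below by functions with smaller second derivatives occurs in other contexts, for instance in optimization \cite[Section~3.2]{Chizat}.

\section{The norm of $\HH^p$}\label{sec:hp}

Let $U\subset\subset D$. Then $\E_{x_0}\tau_U<\infty$, since $X$ has left $U$ by the time of its first jump longer than the diameter of $U$. If $f\in C^2_c(\Rd)$, then $f$ is in the domain of the generator of $X$, the function $\La f$ is bounded, and Dynkin's formula holds (\cite[Theorem~31.5]{Sato}, \cite[p.~133]{Dynkin}):
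\begin{equation}\label{eq:D}
\E_{x_0}f(X_{\tau_U})=f(x_0)+\int_UG_U(x_0,y)\,\La f(y)\,dy\,.
\end{equation}

\begin{lem}\label{lem:D}
Let $v:\Rd\to[0,\infty)$ be $C^2$ on $D$, and let $U\subset\subset D$. Then on $U$ the limit \eqref{eq:L} exists in $(-\infty,\infty]$ and is bounded below, and \eqref{eq:D} holds for $f=v$, with the value $+\infty$ allowed.
\end{lem}

\begin{proof}
If $f\geq0$ vanishes on $\overline U$, then $\La f(y)=\int f(z)\nu(y,z)\,dz\in[0,\infty]$ for $y\in U$, so that \eqref{eq:D} takes the form
\begin{equation}\label{eq:IW}
\E_{x_0}f(X_{\tau_U})=f(x_0)+\int_UG_U(x_0,y)\int_\Rd f(z)\,\nu(y,z)\,dz\,dy\,.
\end{equation}
Each side is the integral of $f$ against a measure on the open set $V=\Rd\setminus\overline U$. The first measure is finite, and the two agree on nonnegative $f\in C_c^2(V)$. Hence they are equal, and \eqref{eq:D} holds for all $f\geq0$ vanishing on $\overline U$. (This is the usual derivation of the Ikeda-Watanabe formula \cite{IW} from Dynkin's formula.)

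Now take $\chi\in C_c^\infty(D)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\overline U$. Formula \eqref{eq:D} holds for $(1-\chi)v$ by the above, and it holds for $\chi v\in C_c^2(\Rd)$ with all terms finite. We add the two equalities.
\end{proof}

For a locally integrable function $w:\R\to[0,\infty]$ and $a,b\in\R$ we define
\begin{equation}\label{eq:Fw}
F_w(a,b)=\int_a^b(b-t)w(t)\,dt=\int_{a\wedge b}^{a\vee b}|b-t|\,w(t)\,dt\,,\qquad \phi_w(b)=F_w(0,b)\,.
\end{equation}
Both functions are nonnegative. We have $\phi_w'(b)=\int_0^bw(t)\,dt$, and writing $\int_a^b=\int_0^b-\int_0^a$ we get Taylor's formula,
\begin{equation}\label{eq:T}
\phi_w(b)-\phi_w(a)=F_w(a,b)+\phi_w'(a)(b-a)\,.
\end{equation}
The second integral in \eqref{eq:Fw} shows that
\begin{equation}\label{eq:mon}
F_{w\wedge n}\uparrow F_w\quad\text{and}\quad\phi_{w\wedge n}\uparrow\phi_w\quad\text{pointwise, as } n\to\infty\,.
\end{equation}
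The example to keep in mind is
\begin{equation}\label{eq:wp}
w(t)=p(p-1)|t|^{p-2}\,,\qquad \phi_w(b)=|b|^p\,,\qquad F_w=F\,,
\end{equation}
where $w(0)$ is defined as the limit at $0$. For every $p>1$ this $w$ is locally integrable, and it is continuous as a map into $[0,\infty]$.

\begin{lem}\label{lem:U}
Let $w:\R\to[0,\infty]$ be continuous and locally integrable. For $u$ $\alpha$-harmonic on $D$ and $U\subset\subset D$ we have
\begin{equation}\label{eq:U}
\E_{x_0}\phi_w(u(X_{\tau_U}))=\phi_w(u(x_0))+\int_UG_U(x_0,y)\int_\Rd F_w(u(y),u(z))\,\nu(y,z)\,dz\,dy\,.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:mon} and monotone convergence, it suffices to prove \eqref{eq:U} for each $w\wedge n$. So we may assume that $w$ is finite and continuous. Then $\phi_w\in C^2(\R)$, and Lemma~\ref{lem:D} applies to $v=\phi_w(u)$. Let $y\in U$. By \eqref{eq:T},
\[
v(z)-v(y)=F_w(u(y),u(z))+\phi_w'(u(y))\,[u(z)-u(y)]\,.
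\]
We integrate this against $\nu(y,z)\,dz$ over $|z-y|>\eta$ and let $\eta\to0^+$. By \eqref{eq:harm}, the integral of the last term converges absolutely and tends to $0$. Since $F_w\geq0$, we obtain
\[
\La v(y)=\int_\Rd F_w(u(y),u(z))\,\nu(y,z)\,dz\,.
\]
Thus \eqref{eq:U} is \eqref{eq:D} for $f=v$.
\end{proof}

To pass from $U$ to $D$ we recall the familiar relation
\begin{equation}\label{eq:sup}
\sup_{U\subset\subset D}\int_UG_U(x_0,y)f(y)\,dy=\int_DG_D(x_0,y)f(y)\,dy\,,\qquad f\geq0\,.
\end{equation}
Here is the reason. Let sets $U_n\subset\subset D$ contain $x_0$ and increase to $D$, and let $T=\lim\tau_{U_n}$, so that $0<T\leq\tau_D$. By the quasi-left-continuity of L\'evy processes \cite[Section~40]{Sato}, $X_{\tau_{U_n}}\to X_T$ almost surely on $\{T<\infty\}$. As $X_{\tau_{U_n}}\notin U_n$, the limit is outside $D$. Therefore $T=\tau_D$ almost surely, and \eqref{eq:sup} follows from \eqref{eq:G}.

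\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Lemma~\ref{lem:U} with $w$ from \eqref{eq:wp} and take the supremum over $U$. By \eqref{eq:sup}, this gives \eqref{eq:HS}.

It remains to see that $F(a,b)$ and $K(a,b)=(b-a)^2(|a|\vee|b|)^{p-2}$ are comparable, which we do by the usual compactness argument (cf.\ \cite[Section~2.2]{BGPR}). Both functions vanish for $a=b$ and are homogeneous of degree $p$, so we only need to look at the compact set $S=\{(a,b):|a|\vee|b|=1\}$. On $S\setminus\{(1,1),(-1,-1)\}$ both are continuous and positive, and by \eqref{eq:Fw},
\[
\frac{F(a,b)}{K(a,b)}=p(p-1)\int_0^1(1-s)\,|a+s(b-a)|^{p-2}\,ds\,.
\]
This tends to $p(p-1)/2$ at the two omitted points. Thus $F/K$ extends to a positive continuous function on $S$, and so it lies between two positive constants.
\end{proof}

\section{The norm of $\HH^p_h$}\label{sec:hhp}

Let $h:\Rd\to[0,\infty)$ be $\alpha$-harmonic and positive on $D$. We consider functions $u$ which are $\alpha$-harmonic on $D$ and vanish wherever $h$ does. We put $r=u/h$ on $\{h>0\}$ and $r=0$ elsewhere, so that $u=hr$ on $\Rd$, and we let
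\begin{equation}\label{eq:nh}
\|u\|^p_{\HH^p_h}=\frac1{h(x_0)}\sup_{U\subset\subset D}\E_{x_0}\big(h|r|^p\big)(X_{\tau_U})\,.
\end{equation}
When $h=0$ on $D^c$, this is the norm of the conditional Hardy space of \cite{BDL}, which goes back to Michalik and Ryznar \cite{MR}, and the next result is \cite[Theorem~16]{BDL}. The proof does not need $h$ to vanish on $D^c$.

\begin{thm}\label{thm:h}
For $1<p<\infty$ and $u$, $h$, $r$ as above,
\[
\|u\|^p_{\HH^p_h}=|r(x_0)|^p+\int_D\frac{G_D(x_0,y)}{h(x_0)}\int_\Rd F(r(y),r(z))\,h(z)\,\nu(y,z)\,dz\,dy\,.
\]
Replacing $F$ by $K$ gives a comparable quantity.
\end{thm}

\begin{proof}
Let $w\geq0$ be finite and continuous. The function $v=h\,\phi_w(r)$ is nonnegative, and it is $C^2$ on $D$. We fix $y\in D$, put $a=r(y)$ and $b=r(z)$ in \eqref{eq:T}, and multiply by $h(z)$. This gives
\[
v(z)=h(z)F_w(a,r(z))+\ell(z)\,,\quad\text{where}\quad \ell=\phi_w(a)\,h+\phi_w'(a)\,(u-ah)\,.
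\]
The function $\ell$ is $\alpha$-harmonic on $D$ and $\ell(y)=v(y)$. Therefore $\La v(y)=\int F_w(r(y),r(z))h(z)\nu(y,z)\,dz$. For $U\subset\subset D$, Lemma~\ref{lem:D} yields
\begin{align*}
\E_{x_0}\big(h\,\phi_w(r)\big)(X_{\tau_U})&=h(x_0)\phi_w(r(x_0))\\
&\quad+\int_UG_U(x_0,y)\int_\Rd F_w(r(y),r(z))\,h(z)\,\nu(y,z)\,dz\,dy\,.
\end{align*}
By \eqref{eq:mon}, this extends to $w$ from \eqref{eq:wp}. We divide by $h(x_0)$ and use \eqref{eq:sup}. The last statement follows from the comparability of $F$ and $K$.
\end{proof}

\section{The classical case}\label{sec:clas}

In this section only, $X$ is the Brownian motion with generator $\Delta$, and $G_U$ is its Green function. Let $u$ and $h>0$ be harmonic on $D$, let $r=u/h$, and define $\|u\|^p_{H^p_h}$ by the right-hand side of \eqref{eq:nh}. The following is \cite[Theorem~17]{BDL}; for $h\equiv1$ it is the classical Hardy-Stein identity.

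\begin{thm}\label{thm:clas}
For $1<p<\infty$ we have
\[
\|u\|^p_{H^p_h}=|r(x_0)|^p+p(p-1)\int_D\frac{G_D(x_0,y)}{h(x_0)}\,|r(y)|^{p-2}\,|\nabla r(y)|^2\,h(y)\,dy\,.
\]
\end{thm}

\begin{proof}
Again let $w\geq0$ be finite and continuous, and $v=h\,\phi_w(r)\in C^2(D)$. Since $\Delta h=0$ and $h\Delta r+2\nabla h\cdot\nabla r=\Delta u=0$,
\[
\Delta v=\phi_w'(r)\,(h\Delta r+2\nabla h\cdot\nabla r)+w(r)|\nabla r|^2h=w(r)|\nabla r|^2h\,.
\]
Let $U\subset\subset D$, and let $\chi\in C_c^\infty(D)$ equal $1$ near $\overline U\cup\{x_0\}$. The paths are continuous, so they stay in this set up to and including time $\tau_U$. Dynkin's formula for $\Delta$ and $\chi v$ gives
\[
\E_{x_0}\big(h\,\phi_w(r)\big)(X_{\tau_U})=h(x_0)\phi_w(r(x_0))+\int_UG_U(x_0,y)\,w(r(y))\,|\nabla r(y)|^2h(y)\,dy\,.
\]
By monotone convergence along $w\wedge n$, this extends to $w$ from \eqref{eq:wp}. We divide by $h(x_0)$ and use \eqref{eq:sup}, whose proof applies to the Brownian motion without change.
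\end{proof}

\section{Other convex functions}\label{sec:F}

We return to the stable process. The same observation gives, for $\La$, the extension of \eqref{eq:HS} to convex functions which was obtained by stochastic calculus in \cite[Theorem~3.1]{KR} and, for moderate Young functions, in \cite{BKP}.

\begin{prop}\label{prop:convex}
Let $\phi:\R\to\R$ be convex, with locally absolutely continuous derivative. If $u$ is $\alpha$-harmonic on $D$ and $x_0\in U\subset\subset D$, then
\[
\E_{x_0}\phi(u(X_{\tau_U}))=\phi(u(x_0))+\int_UG_U(x_0,y)\int_\Rd F_{\phi''}(u(y),u(z))\,\nu(y,z)\,dz\,dy\,.
\]
\end{prop}

\begin{proof}
By \eqref{eq:Fw} and Tonelli's theorem, each side of \eqref{eq:U} is the integral of $w$ against a measure on $\R$ which does not depend on $w$. The first measure is finite on compact sets, because $\phi_w(b)\leq|b|\int_\R w(t)\,dt$ and $\E_{x_0}|u(X_{\tau_U})|<\infty$. By Lemma~\ref{lem:U}, the two measures agree on nonnegative $w\in C_c(\R)$, hence they are equal. In particular, \eqref{eq:U} holds for $w=\phi''$. Finally, $\phi-\phi_w$ is affine, and for affine functions the statement is the mean value property of $u$.
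\end{proof}

\end{document}
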